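# Local invariants of a Bose–Einstein condensate with reconnecting vortex lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lagrange invariants of condensate hydrodynamics, and Kelvin's circulation theorem with them, hold on a material loop only while the loop avoids the zeros of the wave function. We determine when it does so, for an arbitrary smooth source of atoms and all non-degenerate changes of vortex topology. Regular vortex lines are never reached and are frozen into the flow, with no condition on the pumping. Almost every loop survives the birth of a vortex ring, whereas a collapse stops an open set of loops. For reconnections there is a sharp threshold. If the source is proportional to the wave function, almost every loop survives if and only if the opening angle of the incoming strands exceeds $\arccos(7/9)\approx 38.9^\circ$. We also find the exact shift of this threshold in a radio-frequency outcoupled atom laser.

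## 1. Introduction

Quantized vortices carry angular momentum in a Bose–Einstein condensate. Whether their circulation is preserved during pumping and outcoupling is therefore a basic question for an atom laser. Zhukov [1] approached it through the local invariants of condensate hydrodynamics with a source [2]. He obtained a Lagrange invariant, concluded that the vorticity is frozen in, and proposed the condition $\mu=v^2/2$ for the pumping regime.

All the vorticity, however, sits on the zeros of the wave function, where the hydrodynamic equations are singular. Damski and Sacha [3] gave examples in which a material contour is driven into a zero and Kelvin's theorem breaks down. Ogawa, Tsubota and Hattori [4] argued qualitatively that almost all material loops are carried away from a reconnection. For the Schrödinger equation, almost every single trajectory is known to avoid the zeros [5]. This does not settle the matter for loops, because a surface has zero volume and yet intercepts an open set of loops.

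Trajectories near a regular vortex have been studied by expansions and numerically [6–8]. Those works found the cell of fluid, bounded by the separatrices of an "X-point", that accompanies a moving vortex. The generic changes of vortex topology are also known [9, 10]. The recent geometric theory of Khesin and Modin [11] treats non-critical zeros, and identifies changes of topology as the instants at which the hydrodynamic variables break down. To our knowledge, the set of trajectories lost at such an instant has not been analysed.

The present paper decides, for every non-degenerate change of topology, whether the lost trajectories can be avoided by a typical loop. The assertion of [4] turns out to be true above a critical reconnection angle and false at or below it.

Section 2 introduces the equations and the types of zeros. Section 3 derives the criterion, which is stated as a theorem at its end. Section 4 applies it to continuous and pulsed atom lasers.

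## 2. Hydrodynamic equations and zeros of the wave function

We set $\hbar$ and the atomic mass equal to one and consider

$$
i\partial_t\Phi=-\tfrac12\Delta\Phi+W\Phi+S. \tag{1}
$$

The complex potential $W$ contains the trap, the mean field, and gain or loss. The term $S$ describes a coherent coupling to other fields. Both may depend on $\Phi$. We assume that $\Phi$, $W$ and $S$ are $C^\infty$ on a time interval containing $[0,T]$. Space is a periodic box, which serves only to prevent escape to infinity.

Where $\Phi=\sqrt n\,e^{i\theta}\neq0$, the velocity is $\mathbf v=\nabla\theta$ and

$$
\partial_tn+\nabla\!\cdot(n\mathbf v)=2n\operatorname{Im}W+2\operatorname{Im}(\bar\Phi S),\qquad
\partial_t\theta+\tfrac12v^2+\mu=0, \tag{2}
$$

with $\mu=-\Delta\sqrt n/(2\sqrt n)+\operatorname{Re}(W+S/\Phi)$.

A *trajectory* is a solution of $d\mathbf r/dt=\mathbf v$. For a material line element, (2) gives $d(\mathbf v\cdot\delta\mathbf l)/dt=\delta(v^2/2-\mu)$. Weber's gauge transformation, used in [1], then reads

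$$
\mathbf v=\nabla\gamma+\mathbf u,\qquad \frac{d\gamma}{dt}=\tfrac12v^2-\mu,\qquad \frac{d}{dt}(\mathbf u\cdot\delta\mathbf l)=0. \tag{3}
$$

The middle equation can be integrated along every trajectory.

Let $Z$ be the zero set of $\Phi$ in space-time. A material loop *survives* if none of its points starts on $Z$ or reaches $Z$. On a surviving loop the invariant (3) and the circulation are conserved, whatever the source.

A zero is *regular* if $\nabla\operatorname{Re}\Phi$ and $\nabla\operatorname{Im}\Phi$ are linearly independent there. Suppose instead that they span a line at the zero $p$. Choose Cartesian coordinates $\mathbf r=(x,y)$, $y\in\mathbb R^2$, with the $x$ axis along this line, and define at $p$

$$
a=\operatorname{Im}\frac{\partial_t\Phi}{\partial_x\Phi},\qquad
M_{jk}=\operatorname{Im}\frac{\partial_{y_j}\partial_{y_k}\Phi}{\partial_x\Phi},\qquad
\sigma=\operatorname{Im}\frac{S}{\partial_x\Phi}. \tag{4}
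$$

We call $p$ an *event* if $a\ne0$ and $\det M\ne0$, and we orient the $x$ axis so that $a>0$. With $p$ as origin, the vortex lines are given to leading order by $at+\tfrac12y\cdot My=0$. There are three cases [9]:

- $M<0$: the *birth* of a ring;
- $M>0$: the *collapse* of a ring;
- $M=\operatorname{diag}(\lambda_1,-\lambda_2)$ in suitable axes, with $\lambda_1,\lambda_2>0$: a *reconnection*.

For a reconnection we put

$$
\Lambda=8\lambda_1-\lambda_2-2\sigma. \tag{5}
$$

We assume that every zero is regular or an event, and that no event occurs at $t=0$ or $t=T$. Any other zero would impose at least five conditions at a point of four-dimensional space-time. Events are isolated, so there are finitely many.

For an event $p$ at time $t_p$ and for $t_0<t_p$, let $K_p(t_0)$ be the set of positions at time $t_0$ whose trajectories run into $p$.

## 3. Hydrodynamic invariants near the zeros

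Trajectories are the orbits, outside $Z$, of the smooth space-time vector field

$$
Y=n\,\partial_t+\operatorname{Im}(\bar\Phi\nabla\Phi)\cdot\nabla ,
$$

which vanishes on $Z$. Below, $C$ and $\kappa$ denote positive constants that may change from line to line.

### 3.1. Regular vortex lines

Near a regular zero use the coordinates $z=(z_1,z_2)=(\operatorname{Re}\Phi,\operatorname{Im}\Phi)$ and two further coordinates $s$, one of which is $t$. Then $Ys=O(|z|)$ and $Yz=A(s)z+O(|z|^2)$, where

$$
A=\begin{pmatrix}\nabla z_1\cdot\nabla z_2&-|\nabla z_1|^2\\ |\nabla z_2|^2&-\nabla z_1\cdot\nabla z_2\end{pmatrix},\qquad \operatorname{tr}A=0,\quad\det A>0 .
$$

We use the standard normal-form step, which we call *elimination*. Put $\mathcal A=(Az)\cdot\partial_z$. If $h$ is a homogeneous polynomial of degree $j$ in $z$ with coefficients smooth in $s$, then $Yh=\mathcal Ah+O(|z|^{j+1})$. On such polynomials $\mathcal A$ has the simple eigenvalues $i(j-2k)\sqrt{\det A}$, $0\le k\le j$.

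Thus $\mathcal A$ is invertible in degrees one and three. In degree two its kernel is spanned by a positive form, and it is invertible on its range. The range contains no positive form, since its elements have zero mean over the closed orbits of $Az$. By subtracting a suitable $h$ from a function, we can therefore remove from its derivative any linear or cubic term, and any quadratic term in the range of $\mathcal A$. Terms of lower degree are unaffected.

Starting from the positive form in the kernel and eliminating cubic terms, we obtain a function $I$ comparable to $|z|^2$ with $YI=O(|z|^4)$. Starting from $s$, we obtain $\tilde s=s+O(|z|)$ with $Y\tilde s=V(\tilde s)|z|^2+O(|z|^3)$, where $V$ is smooth. Since $Yt=|z|^2$, along trajectories

$$
\Big|\frac{dI}{dt}\Big|\le CI,\qquad \frac{d\tilde s}{dt}=V(\tilde s)+O(\sqrt I). \tag{6}
$$

A trajectory that comes close to the regular zero therefore stays in these coordinates for a fixed time, during which $I$ changes by a bounded factor. So it cannot accumulate at that zero in finite time. By Gronwall's inequality, the flow extends continuously to $Z$ as the flow of $V$. The same holds backward in time.

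A trajectory that cannot be continued has a connected set of limit points, all in $Z$ and none regular. We conclude:

*Between events, the flow extends to a homeomorphism of space that carries vortex lines to vortex lines, and every loop that starts off these lines survives. A trajectory can end only by converging to an event.*

### 3.2. Equations near an event

Put $p$ at the origin. A rescaling of $\mathbf r$ by $\ell$ and $t$ by $\ell^2$ multiplies $a$, $M$ and $\sigma$ by one positive factor, so we may take $a=1$. Since $\partial_x\Phi(p)\neq0$, the Malgrange preparation theorem [12, Theorem 7.5.5] gives the local factorization

$$
\Phi=U\,(\xi+if),\qquad \xi=x-h(t,y),\qquad f=f(t,y),
$$

with $U$ smooth and non-zero and $h,f$ smooth and real. At $p$ we have $\nabla_yh=\nabla_yf=0$, $\partial_tf=1$ and $\nabla_y^2f=M$.

Let $\mathcal D=\partial_t+\nabla(\arg U)\cdot\nabla$ and $w=\mathcal D\xi(p)$. Evaluating (1) at $p$, dividing by $U$ and taking the imaginary part gives

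$$
w=\sigma-\tfrac12\operatorname{tr}M. \tag{7}
$$

After division by $|U|^2$, which does not change its orbits, our field becomes

$$
Y=(\xi^2+f^2)\,\mathcal D+\xi\,\nabla f\cdot\nabla-f\,\nabla\xi\cdot\nabla .
$$

Put $g=\nabla_yf$. Then $(\xi,f,g)$ are space-time coordinates near $p$, and the zeros with $g\ne0$ are regular. Give $\xi,f,g$ the weights $2,3,1$, and write $O_k$ for a smooth function whose Taylor monomials have weight at least $k$.

We have $\mathcal Df=1+\beta(g)+O_2$ and $\nabla\xi\cdot\nabla f=\nu(g)+O_3$, where $\beta$ is a linear form and $\nu$ a quadratic form. Also $|\nabla\xi|^2=1+O_2$. Hence

$$
\begin{aligned}
Y\xi&=-f+w\xi^2+\nu(g)\xi+O_5,\\
Yf&=|g|^2\xi+\xi^2+\beta(g)\xi^2-\nu(g)f+O_6,\\
Yg&=\xi Mg+O_4,
\end{aligned} \tag{8}
$$

and

$$
t=-\tfrac12\,g\cdot M^{-1}g+O_3. \tag{9}
$$

We now use a weighted blow-up [13]. Write $(\xi,f,g)=(\varrho^2\hat\xi,\varrho^3\hat f,\varrho\hat g)$, with $(\hat\xi,\hat f,\hat g)$ on the unit sphere. The field $Y/\varrho$ extends smoothly to the invariant sphere $\varrho=0$. Its orbits there are the projections of the orbits of

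$$
Y_*=-f\,\partial_\xi+(|g|^2\xi+\xi^2)\,\partial_f .
$$

An orbit that runs into $p$ will be called a *collision orbit*. It has a compact invariant limit set on this sphere.

**The chart $\xi<0$.** Put $\xi=-e^2$, $f=e^3q$ and $g=e\eta$. The field $Y/e$ is

$$
\dot e=\tfrac12eq+O(e^2),\qquad \dot q=1-|\eta|^2-\tfrac32q^2+O(e),\qquad \dot\eta=-\tfrac12q\eta+O(e).
$$

It has the hyperbolic equilibria $N_\pm$ at $e=0$, $\eta=0$, $q=\pm\sqrt{2/3}$. Consider a small ball in $(q,\eta)$ around each, for small $e$.

The ball around $N_+$ cannot be left, and $e$ increases in it. So $N_+$ is not a limit point of a collision orbit.

The ball around $N_-$ cannot be entered. A collision orbit with limit point $N_-$ therefore stays in the ball and lies on the stable manifold of $N_-$. This manifold is one-dimensional, so there is just one such orbit. We call it the *exceptional* orbit.

The field $Y_*$ conserves $g$ and $f^2/2+|g|^2\xi^2/2+\xi^3/3$. Along its unbounded orbits $\xi\to-\infty$ and $q^2\to2/3$, so their projections accumulate at $N_+$ or $N_-$. All its non-zero orbits with $g=0$ are unbounded. Consequently, the limit set of any other collision orbit consists of projections of bounded orbits with $g\neq0$.

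**The chart $g\ne0$.** Put

$$
g=\varepsilon\omega,\qquad\omega=(\cos\alpha,\sin\alpha),\qquad\xi=\varepsilon^2X,\qquad f=\varepsilon^3F,
$$

and let $m(\alpha)=\omega\cdot M\omega$. From now on a dot denotes the derivative along $Y/\varepsilon$, with time variable $\tau$. Equations (8) become

$$
\begin{aligned}
\dot X&=-F+\varepsilon\big[(w-2m)X^2+\nu X\big]+O(\varepsilon^2),\\
\dot F&=X+X^2+\varepsilon\big[\beta X^2-\nu F-3mXF\big]+O(\varepsilon^2),\\
\dot\varepsilon&=\varepsilon^2mX+O(\varepsilon^3),\\
\dot\alpha&=\tfrac12\varepsilon m'X+O(\varepsilon^2).
\end{aligned} \tag{10}
$$

Here $\beta=\beta(\omega)$ and $\nu=\nu(\omega)$. The remainders are the stated powers of $\varepsilon$ times smooth functions that vanish at $X=F=0$.

At $\varepsilon=0$ the field is $Y_0=-F\partial_X+(X+X^2)\partial_F$, which conserves

$$
H=\tfrac12F^2+\tfrac12X^2+\tfrac13X^3 .
$$

It has a centre at $(0,0)$, which is the vortex, and a saddle at $(-1,0)$, which is the X-point of [7, 8]. Let $\rho$ and $d$ be the distances in the $(X,F)$ plane to the centre and to the saddle. The bounded orbits fill the *cell* enclosed by the homoclinic loop at $H=1/6$. In the cell, $0\le H\le1/6$ and $\rho<2$.

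*Every non-exceptional collision orbit eventually obeys (10), with $\varepsilon\to0$ and with $(X,F)$ approaching the cell.*

### 3.3. Slowly varying quantities

We work in $\rho\le2$ with $\varepsilon$ small. Elimination applies to (10), with $z=(X,F)$ and $s=(\varepsilon,\alpha)$. Indeed, the linear part at the centre has determinant $1+O(\varepsilon)$. Its trace vanishes, because for $\varepsilon>0$ the centre is a regular zero. Since $\dot\varepsilon/\varepsilon=O(\rho)$, a term with a factor $\varepsilon^j$ is eliminated by a correction with the same factor.

First observe that

$$
X=Y_0\big(F-\tfrac14XF\big)-Q,\qquad Q=\tfrac14\big[(3-X)X^2+F^2\big]\ge\tfrac14\rho^2 .
$$

Subtract $\varepsilon^2m(F-XF/4)$ from $\varepsilon$, subtract $\tfrac12\varepsilon m'(F-XF/4)$ from $\alpha$, and eliminate the remaining linear terms. This gives $\tilde\varepsilon=\varepsilon+O(\varepsilon^2)$ and $\tilde\alpha=\alpha+O(\varepsilon)$, with

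$$
\dot{\tilde\varepsilon}=-\varepsilon^2mQ+O(\varepsilon^3\rho^2),\qquad
\dot{\tilde\alpha}=-\tfrac12\varepsilon m'Q+O(\varepsilon^2\rho^2). \tag{11}
$$

Next we construct a pointwise version of the Melnikov average of $\dot H$. The coefficient of $\varepsilon$ in $\dot H$ is

$$
(X+X^2)\big[(w-2m)X^2+\nu X\big]+\beta X^2F-\nu F^2-3mXF^2. \tag{12}
$$

We use the identities

$$
\begin{aligned}
Y_0(XF)&=X^2+X^3-F^2,& Y_0(X^3/3)&=-X^2F,\\
Y_0(X^2F)&=X^3+X^4-2XF^2,& Y_0(F^3/3)&=XF^2+X^2F^2 .
\end{aligned}
$$

They show that (12) equals $BX^2F^2$ plus a $Y_0$-derivative, where by (7)

$$
B=7m-2w=7m+\operatorname{tr}M-2\sigma. \tag{13}
$$

To replace $X^2F^2$ by a quantity that vanishes only at the two equilibria, put $R=\big[X^3(1+X)F-XF^3\big]/40$ and

$$
P=X^2F^2+Y_0R=\tfrac1{40}\big[(34-7X)X^2F^2+X^4(1+X)^2+F^4\big]\ge\kappa\rho^4d^2 .
$$

Then (12) equals $BP+Y_0L_1$, with

$$
L_1=\nu XF-\beta\big(\tfrac13X^3+2H\big)+(w-2m)X^2F-B\big(\tfrac13F^3+R\big).
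$$

The term $2H$ makes $L_1$ vanish at the saddle. We obtain

$$
(H-\varepsilon L_1)^{\textstyle\cdot}=\varepsilon BP+\varepsilon^2E,
$$

where $E$ is smooth and $E=O(\rho^2)$.

At the saddle, $E$ vanishes when $\varepsilon=0$. To see this, note that $\nabla H$, $L_1$ and $\partial_\alpha L_1$ vanish there. The only other contribution is the scalar product of $\nabla L_1=(-\beta,\;w-2m-\nu)$ with the first-order field $(w-2m-\nu,\;\beta)$, and this is zero.

At the centre, $P=O(\rho^4)$. So the quadratic part of $\varepsilon^2E$ is $\mathcal A$ applied to the quadratic part of $H-\varepsilon L_1$, and it lies in the range of $\mathcal A$. We may therefore eliminate the quadratic and cubic parts of $E$ by a correction $\varepsilon^2L_2$. This changes $E$ by $-Y_0L_2+O(\varepsilon)$, which again vanishes at the saddle when $\varepsilon=0$. The resulting function $L=H-\varepsilon L_1-\varepsilon^2L_2$ satisfies

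$$
\dot L=\varepsilon BP+O\big(\varepsilon^2\rho^4(d+\varepsilon)\big). \tag{14}
$$

Moreover, $L$ is comparable to $\rho^2$ for $\rho\le1/2$, and $L=1/6+O(d^2+\varepsilon^2)$.

### 3.4. Events that let the loops pass

A collision orbit has $t<0$. At a birth, (9) gives $t>0$ throughout the region $\rho\le2$ for small $\varepsilon>0$. So only the exceptional orbit collides.

Now consider a reconnection with $\Lambda>0$, and a non-exceptional collision orbit. For every reconnection,

$$
m=\lambda_1-(\lambda_1+\lambda_2)\sin^2\alpha,\qquad B=\Lambda-7(\lambda_1+\lambda_2)\sin^2\alpha. \tag{15}
$$

Since $\varepsilon\to0$, equations (10) and (11) give

$$
\big|(1/\varepsilon)^{\textstyle\cdot}\big|\le C,\qquad \varepsilon\ge\kappa/\tau,\qquad\int^\infty\varepsilon\rho^2\,d\tau=\infty. \tag{16}
$$

**The direction converges.** By (9), the condition $t<0$ implies $\cos^2\alpha/\lambda_1-\sin^2\alpha/\lambda_2\ge-C\varepsilon$. Modulo $\pi$, the angle therefore eventually stays in a compact subinterval of $(-\pi/2,\pi/2)$. By (11),

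$$
\dot{\tilde\alpha}=\varepsilon(\lambda_1+\lambda_2)\sin\alpha\cos\alpha\;Q+O(\varepsilon^2\rho^2). \tag{17}
$$

Fix $\delta>0$. If $|\tilde\alpha|\ge\delta$ at a sufficiently late time, then $|\tilde\alpha|$ grows from then on at a rate at least $\kappa\varepsilon\rho^2$. This is impossible by (16). Hence $\alpha\to0$ modulo $\pi$, and so $m\to\lambda_1$ and $B\to\Lambda$.

**The orbit approaches the boundary of the cell.** At late times, (14) gives $\dot L\ge\kappa\varepsilon\rho^4d^2-C\varepsilon^3\rho^4$, and (11) gives $(\tilde\varepsilon^2)^{\textstyle\cdot}\le-\kappa\varepsilon^3\rho^2$. For a large constant $C_0$, the function $G=L-C_0\tilde\varepsilon^2$ thus obeys

$$
\dot G\ge\kappa\varepsilon\rho^4d^2. \tag{18}
$$

Being bounded, $G$ converges, and $H$ has the same limit in $[0,1/6]$.

The limit is not $0$, because near the centre $L$ is positive and, by (14), increasing. It is not in $(0,1/6)$, because $\rho$ and $d$ would then stay away from zero, and (16) and (18) would make $G$ unbounded. So the limit is $1/6$, and $\rho$ stays away from zero. The function $D=1/6-G$ then satisfies

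$$
0\le D\le C(d^2+\varepsilon^2),\qquad\dot D\le-\kappa\varepsilon d^2. \tag{19}
$$

**The orbit converges to the saddle.** Suppose not. Then for some $d_0\in(0,1/4]$ there are arbitrarily late times with $d\ge d_0$. Call them *far* times.

Let $\tau_1$ be a late far time and put $\varepsilon_1=\varepsilon(\tau_1)$. By (16), $\varepsilon$ is comparable to $\varepsilon_1$ on $[\tau_1-\varepsilon_1^{-1/2},\tau_1+1]$. Since $\dot X$ and $\dot F$ are bounded, (19) gives

$$
D(\tau_1)-D(\tau_1+1)\ge\kappa\varepsilon_1\ge\kappa/\tau_1. \tag{20}
$$

On $[\tau_1-\varepsilon_1^{-1/2},\tau_1]$ we therefore have $D\ge\kappa\varepsilon_1$, and hence $d^2\ge\kappa\varepsilon_1$. Wherever $d\le d_0$ in this interval, the function $J=(X+1)F$ satisfies

$$
\dot J=-d^2+(X+1)^3+O(\varepsilon d)\le-\tfrac12d^2\le-\kappa\big(|J|+\varepsilon_1\big).
$$

Such a stay near the saddle lasts at most $C\log(1/\varepsilon_1)\le C\log\tau_1$. So there is another far time in $[\tau_1-C\log\tau_1,\;\tau_1-1]$.

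Repeat this step backward to a fixed late time, and add the inequalities (20). The total decrease of $D$ is at least $\kappa\int^{\tau_1}d\tau/(\tau\log\tau)$. This tends to infinity with $\tau_1$, whereas $D$ is bounded. The contradiction shows that $d\to0$.

**Counting the orbits.** The orbit tends to one of the two equilibria $(X,F,\varepsilon,\alpha)=(-1,0,0,0)$ and $(-1,0,0,\pi)$. Each has the eigenvalues $1,-1,0,0$.

We use the centre-manifold and stable-foliation theorems [14] in the following form. Near such an equilibrium there is a $C^3$ centre manifold containing all nearby equilibria. Every orbit that stays nearby for all later times lies on a centre-stable manifold. The latter has an invariant $C^1$ fibration by curves over the centre manifold, and each of its orbits approaches the orbit of its base point exponentially.

The centre manifold is a graph over $(\varepsilon,\alpha)$, with $(X,F)=(-1,0)$ at $\varepsilon=0$. On it the field (10) is divisible by $\varepsilon$. The quotient has a hyperbolic saddle with eigenvalues $-\lambda_1$ and $\lambda_1+\lambda_2$, whose unstable manifold is $\varepsilon=0$. Hence exactly one orbit with $\varepsilon>0$ on the centre manifold tends to the equilibrium.

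The base orbit of a collision orbit has $\varepsilon>0$, because $\varepsilon\ge\kappa/\tau$ along the collision orbit. It must therefore be this unique orbit. All non-exceptional collision orbits thus end up in two $C^1$ surfaces, made of the fibres over the two base orbits.

In these surfaces, countably many $C^1$ arcs meet every orbit. Carry the arcs back along the flow to time $t_0$, wherever this is possible. Since $Yt>0$ off $Z$, the resulting maps are $C^1$ and are defined on open subsets of the arcs.

*At a birth, $K_p(t_0)$ has at most one point. At a reconnection with $\Lambda>0$, it is contained in countably many $C^1$ curves.*

### 3.5. Events that stop the loops

In the remaining cases we use Ważewski's connectedness argument [15]. We construct a region that orbits can leave only through two disjoint faces, which they cross transversally.

**Reconnection with $\Lambda\le0$.** Fix a small $\alpha_0>0$, so that $m>0$ and $\omega\cdot M^{-1}\omega>0$ for $|\alpha|\le2\alpha_0$. By (15), $B\le0$, so (14) gives $\dot L\le C\varepsilon^2\rho^4$. For large $C_0$, (11) then yields

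$$
\dot{\tilde\varepsilon}\le-\kappa\varepsilon^2\rho^2,\qquad(L+C_0\tilde\varepsilon)^{\textstyle\cdot}\le-\kappa\varepsilon^2\rho^2 .
$$

Take the region

$$
0<\rho<\tfrac12,\qquad\varepsilon>0,\qquad|\tilde\alpha|\le\alpha_0,\qquad L+C_0\tilde\varepsilon\le\ell_0,
$$

with $\ell_0$ small. Both $\rho$ and $\varepsilon$ are small in it. Orbits can leave only through the faces $\tilde\alpha=\pm\alpha_0$, and by (17) they cross these outward.

An orbit that never leaves has $\varepsilon\to0$. Otherwise $\int\rho^2d\tau$ would be finite, and the trajectory would accumulate at a regular zero, contrary to Section 3.1. So such an orbit runs into $p$.

**Collapse.** The variables $z_\pm=X+1\mp F$ obey $\dot z_\pm=\pm z_\pm+O(d^2+\varepsilon)$. Take the region $|z_\pm|\le d_0$, $0<\varepsilon\le\varepsilon_0$, with $\alpha$ arbitrary, $d_0$ small, and $\varepsilon_0$ much smaller than $d_0$.

Since $m>0$ and $X$ is close to $-1$, we have $\dot\varepsilon\le-\kappa\varepsilon^2$. Orbits can leave only through the faces $z_+=\pm d_0$, which they cross outward. All other orbits run into $p$.

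**The loops.** In both regions $\omega\cdot M^{-1}\omega$ is bounded below by a positive number. For small $t_0<0$, equation (9) and the implicit function theorem therefore represent the slice $t=t_0$ as a graph $\varepsilon=\varepsilon(X,F,\alpha)$, of order $\sqrt{|t_0|}$.

This slice contains an arc joining the two faces. For the reconnection, fix $F=0$ and a small $X>0$, and vary $\alpha$. For the collapse, fix $z_-=0$ and $\alpha$, and vary $z_+$.

The points whose orbits leave through the first face and those whose orbits leave through the second form two disjoint, relatively open sets. Shorten the arc slightly, so that it lies in the interior of the region and has one end in each set. Every uniformly close arc has the same property. Being connected, it contains a point of neither set, and this point belongs to $K_p(t_0)$. Finally, close the arc to a smooth loop that avoids the vortex lines.

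### 3.6. The criterion

We have obtained the following result.

**Theorem.** *Let $\Phi$ be a smooth solution of (1) whose zeros are regular or events.*

1. *Between events the vortex lines are frozen into the flow, and every loop that starts off them survives. Trajectories end only at events.*
2. *If $p$ is a birth, or a reconnection with $8\lambda_1-\lambda_2>2\sigma$, then $K_p(t_0)$ lies in countably many $C^1$ curves, for every $t_0<t_p$.*
3. *If $p$ is a collapse, or a reconnection with $8\lambda_1-\lambda_2\le2\sigma$, then for every $t_0<t_p$ close to $t_p$ there is a non-empty open set of loops, in the uniform topology, all of which meet $K_p(t_0)$.*

*Consequently, almost every translate of every smooth loop, launched at any time in $[0,T)$, survives until $T$ if and only if all events are of the type in item 2. These loops conserve the invariant (3) and their circulation.*

For the last statement, consider the translations that make a given smooth loop meet a given $C^1$ curve. They form a $C^1$ image of a two-dimensional set, which has zero volume. Items 1 and 2 then give sufficiency. In item 3 all small translates of one loop are stopped, which gives necessity.

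## 4. Circulation in an atom laser beam

### 4.1. Continuous pumping

When the exchange of atoms with a reservoir or thermal cloud is proportional to the condensate density, as in [2], it is contained in $\operatorname{Im}W$. Then $S=0$ and $\sigma=0$.

Item 1 of the theorem shows that no tuning of the pump is needed to keep regular vortex lines frozen in. The condition $\mu=v^2/2$ of [1] cannot in fact hold near such a line. By (2) it would give $v^2=-\partial_t\theta$, which is $O(1/\ell)$ at distance $\ell$ from the line. The quantized circulation, however, forces $v^2\ge1/\ell^2$ somewhere on each small circle of radius $\ell$ around it.

Just before a reconnection the strands are the branches of the hyperbola $\lambda_1y_1^2-\lambda_2y_2^2=2a|t|$. Let $\varphi$ be the opening angle of each branch, so that $\tan^2(\varphi/2)=\lambda_1/\lambda_2$. Nearly straight antiparallel strands have $\varphi$ close to $\pi$, and sharp hairpins have small $\varphi$. From (5),

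$$
\Lambda=\tfrac12(\lambda_1+\lambda_2)(7-9\cos\varphi)-2\sigma. \tag{21}
$$

Thus *almost every loop survives the reconnection if and only if*

$$
\varphi>\arccos\tfrac79\approx38.9^\circ. \tag{22}
$$

The pump, the trap and the interaction influence which reconnections occur, but they do not enter this threshold.

Both alternatives are realized. The polynomial

$$
\Phi=x+x^2+\tfrac i2\big(\lambda_1y_1^2-\lambda_2y_2^2\big)+\tfrac{it}2\big(2+i\lambda_1-i\lambda_2\big)
$$

solves the free equation and has a reconnection with $a=1$ and any prescribed $\lambda_1,\lambda_2>0$. At a zero, the term $W\Phi$ does not contribute to $\partial_t\Phi$. So any smooth Gross–Pitaevskii solution with the same spatial Taylor polynomial of degree two at one instant has an event with the same parameters.

The number eight has a simple interpretation, which was not used in the proof. The cell has a cross-section of order $\varepsilon^2\times\varepsilon^2$ and a density of order $\varepsilon^4$, so it can hold a mass of order $\varepsilon^8$ per unit length. By (11) and (17), the tip of the strand is stretched by a factor of order $\varepsilon^{-\lambda_2/\lambda_1}$. For $\lambda_2<8\lambda_1$ the cell shrinks faster than stretching can empty it, and the fluid spills out. For $\lambda_2>8\lambda_1$ the fluid stays in the cell and is carried into the reconnection point.

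### 4.2. Pulsed outcoupling

In the radio-frequency scheme considered in [1], the beam $\Phi$ is fed by the trapped component $\Phi_c=\sqrt{n_c}\,e^{i\theta_c}$. This corresponds to $S=\Omega\Phi_c$, where $\Omega$ is the Rabi frequency. Regular vortex lines of the beam are again frozen in.

At a reconnection in the beam, write $\partial_x\Phi=|\nabla\Phi|e^{i\vartheta}$. By (4) and (21), *almost every loop survives if and only if*

$$
(\lambda_1+\lambda_2)(7-9\cos\varphi)>\frac{4\Omega\sqrt{n_c}}{|\nabla\Phi|}\,\sin(\theta_c-\vartheta), \tag{23}
$$

with all quantities taken at the event. A coherent source therefore moves the critical angle, in a direction set by the relative phase of trap and beam.

In conclusion, the local invariants of a condensate with regular vortex lines hold on every material loop, for any smooth source. They persist on almost every loop through ring births and through reconnections satisfying (22) or (23). Every other non-degenerate event stops an open set of loops. The result concerns circulation, and it does not assert conservation of angular momentum in a trap without axial symmetry. Multiply quantized lines and degenerate events are not covered.
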